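\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Lm}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The two shortest closed geodesics in dimension four]{Lengths of the two shortest closed geodesics in manifolds of dimension four}
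\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed simply-connected Riemannian 4-manifold $M$ with $|Ric|\leq 3$, $\vol(M)>v>0$ and $\diam(M)\leq D$ carries two geometrically distinct closed geodesics whose lengths are bounded in terms of $v$ and $D$. No nondegeneracy is assumed. Wu and Zhu obtained one such geodesic.

We also determine the two shortest lengths up to a factor depending on $v$ and $D$: both are comparable to the harmonic radius of $M$. The same statement for the fourth shortest length is false.
\end{abstract}

\maketitle

\section{Introduction}

We begin with a uniform bound for a second closed geodesic. Manifolds are connected, closed geodesics are nonconstant, and two closed geodesics are \emph{geometrically distinct} if their images differ.

\begin{theorem}\label{thm_two}
Let $M$ be a closed 4-dimensional Riemannian manifold with finite fundamental group, $|Ric|\leq 3$, $\vol(M)>v>0$ and $\diam(M)\leq D$. Then $M$ carries two geometrically distinct closed geodesics of length at most $F(v,D)$.
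\end{theorem}

For one closed geodesic this is the main theorem of N.~Wu and Z.~Zhu \cite{WZ}. Write $\Mm(4,v,D)$ for the class of manifolds in Theorem~\ref{thm_two}. Let $\ell_k(M)$ be the infimum of all $L$ such that $M$ has $k$ geometrically distinct closed geodesics of length at most $L$. Let $r_h(x)$ be the harmonic radius at $x$ (Definition~\ref{def_h}), and put $r_h(M)=\inf_x r_h(x)$. Since $r_h(M)\leq 2\diam(M)$, Theorem~\ref{thm_two} is contained in the next estimate, which has the correct order of magnitude on every member of the class.

\begin{theorem}\label{thm_sharp}
There is a constant $C(v,D)$ such that every $M\in\Mm(4,v,D)$ satisfies
$$r_h(M)\leq \ell_1(M)\leq \ell_2(M)\leq C(v,D)\, r_h(M).$$
\end{theorem}

At small scales the estimate is local, and neither the diameter nor the fundamental group enters.

\begin{theorem}\label{thm_local}
For every $v>0$ there are $\delta(v),C(v)>0$ with the following property. Let $M$ be a complete Riemannian 4-manifold with $|Ric|\leq3$, and let $x\in M$ satisfy $\vol(B_1(x))>v$ and $r_h(x)\leq\delta(v)$. Then the ball of radius $C(v)r_h(x)$ about $x$ contains two geometrically distinct closed geodesics of length at most $C(v)r_h(x)$.
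\end{theorem}

Thus a sequence in $\Mm(4,v,D)$ can degenerate only if two closed geodesics shrink.

\begin{corollary}\label{cor_e}
For every $\ep>0$, the manifolds in $\Mm(4,v,D)$ with $\ell_2\geq\ep$ form a precompact set in the $C^{1,\alpha}$ topology. If $M\in\Mm(4,v,D)$ is Einstein, then $\ell_2(M)^2\max_M|Rm|\leq C'(v,D)$.
\end{corollary}

The number of geodesics in these statements cannot be increased arbitrarily.

\begin{proposition}\label{prop_ex}
For suitable $v$ and $D$, the functions $\ell_4/r_h$ and $\ell_{11}$ are both unbounded on the simply-connected members of $\Mm(4,v,D)$.
\end{proposition}

So the largest $k$ for which $\ell_k\leq C(v,D)r_h$ always holds is two or three. We do not decide which; see Remark~\ref{rm_three}. Our constants come from compactness arguments and are not explicit.

The problem of estimating $\ell_1$ goes back to M.~Gromov \cite{Gr}. A.~Nabutovsky and R.~Rotman \cite{NR} bounded $\ell_1$ in terms of the diameter and lower bounds for the volume and the sectional curvature. Rotman \cite{Ro} treated positive Ricci curvature, and Zhu \cite{Zh} extended the method of \cite{WZ} to manifolds with good covers. Bounds for further min-max values do not by themselves control $\ell_2$, because all these values could be lengths of iterates of one geodesic. Length bounds for several closed geodesics are known on the 2-sphere \cite{LNR} and under positive pinching \cite{BTZ}.

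Without a length bound, H.~Duan and Y.~Long \cite{DL} found two closed geodesics on every closed simply-connected 4-manifold. Very recently, infinitely many were shown to exist on spheres \cite{OAI}, on simply-connected compact rank one symmetric spaces with an arbitrary metric \cite{CDZ}, and on all closed manifolds with finite fundamental group \cite{Wa,Fin}. One cannot deduce Theorem~\ref{thm_two} by applying these results to a limit metric. The limit need not be smooth, and its closed geodesics need not survive a perturbation, as the failure of the bound for $\ell_{11}$ shows.

We now outline the proof. Following M.~Anderson \cite{An89,An90}, we rescale by the harmonic radius and take a limit. The limit is closed or, by work of J.~Cheeger and A.~Naber \cite{CN}, an asymptotically locally Euclidean Ricci-flat manifold. In the second case we flatten its end. This leads to the following setting.

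\begin{definition}\label{def_adm}
A smooth complete metric on a manifold $X$ of dimension $n\geq2$ is \emph{admissible} if $X$ is closed, or if $n\geq3$ and the complement of a compact set is isometric to a finite disjoint union of flat ends $(\R^n\setminus\overline{B_R})/\Gamma$. Here each $\Gamma\subset O(n)$ is finite and acts freely on $S^{n-1}$.
\end{definition}

\begin{theorem}\label{thm_core}
Let $X$ be a manifold with finite fundamental group and universal cover $\tilde X$. Assume that $X$ is closed of dimension $n\neq3$, or that $b_2(\tilde X)>0$. Let $g_i$ be admissible metrics and $g$ a continuous metric on $X$ such that
$$(1-\ep_i)g\leq g_i\leq(1+\ep_i)g,\qquad \ep_i\to0.$$
If $\inf_i\ell_1(X,g_i)>0$, then $\limsup_i\ell_2(X,g_i)<\infty$.
\end{theorem}

This also has a consequence in other dimensions.

\begin{corollary}\label{cor_n}
Let $M$ be a closed manifold of dimension $n\geq4$ with finite fundamental group, $Ric\geq-(n-1)$, injectivity radius at least $\iota>0$ and $\diam(M)\leq D$. Then $\ell_2(M)\leq F(n,\iota,D)$.
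\end{corollary}

To prove Theorem~\ref{thm_core}, we suppose that $g_i$ has only one closed geodesic $c_i$ up to a length $L_i\to\infty$. The difficulty is that $c_i$ may become more and more degenerate, so the Gromoll--Meyer bound \cite{GM} for the local cohomology of its iterates is not uniform in $i$. Two observations remove this difficulty. The gaps in the length spectrum force the energy sublevel sets to stabilize as $i\to\infty$. Also, the \emph{number of different values} taken by the ranks of the local cohomology is at most $4^n$. Together they show that the energy filtration of the continuous metric $g$ has steps of bounded rank.

We then rule out such a filtration by combining localization under iteration with the reversal of loops. This combination is due to \cite{OAI}. Its form for large odd primes, including the comparison of two adjacent degrees in our Step~5, is due to Y.~Wang \cite{Wa}. For earlier uses of Smith theory for periodic orbits, see \cite{Sh,CGG}. A rescaled limit may have the homotopy type of $S^2$, where the comparison of \cite{Wa} gives no contradiction. There we use the acyclic local coefficients of \cite{AFO}. We prove all that we need of these arguments.

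\subsection{Structure of this paper.}
Section~\ref{sec2} describes the rescaled limits and their topology. Section~\ref{sec3} contains the lemmas on the free loop space. In Section~\ref{sec4} we prove Theorem~\ref{thm_core}, deduce the other results, and construct the examples.

\section{Harmonic radius and bubbles in dimension 4}\label{sec2}

We use the harmonic radius of \cite{CN,WZ}. The norms below are maxima over all components.

\begin{definition}\label{def_h}
The harmonic radius $r_h(x)$ of a Riemannian 4-manifold $M$ at $x$ is the supremum of all $r$ for which there is an embedding of $B_r(0)\subset\R^4$ into $M$, sending $0$ to $x$, whose coordinate functions are harmonic and in which
$$\|g_{ij}-\delta_{ij}\|_{C^0}+r\|\partial_kg_{ij}\|_{C^0}\leq10^{-3}.$$
\end{definition}

For a smooth metric, $r_h$ has a positive lower bound on each compact set.

\begin{lemma}\label{lem_lower}
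A closed geodesic through $x$ has length at least $r_h(x)$. If $M$ is closed, then $r_h(x)\leq2\diam(M)$.
\end{lemma}

\begin{proof}
Take a chart of radius $r<r_h(x)$. A curve of length at most $r/2$ starting at $x$ stays in the image of $B_{0.6r}(0)$. This gives the second assertion. It also shows that a unit speed closed geodesic through $x$ of length at most $r$ lies in the chart. The Christoffel symbols are bounded by $2\cdot10^{-3}/r$, so $|\ddot x^k|\leq10^{-2}/r$ along the geodesic. For some $k$ we have $|\dot x^k(0)|>0.4$. Then $x^k$ is strictly monotone along the closed geodesic, which is absurd.
\end{proof}

We recall two known results.

\begin{theorem}[\cite{An90}]\label{thm_and}
Let $(M_i,g_i,y_i)$ be complete pointed 4-manifolds with $|Ric|\leq\lambda_i\leq3$ and $r_h\geq r>0$ on $B_{R_i}(y_i)$, where $R_i\to\infty$. A subsequence converges in the pointed $C^{1,\alpha}$ topology to a complete manifold with a $C^{1,\alpha}$ metric. If $\lambda_i\to0$, the limit is smooth and Ricci-flat. If the limit is Euclidean $\R^4$, then $r_h(y_i)\to\infty$ along the subsequence.
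\end{theorem}

\begin{theorem}[\cite{CN,BKN}]\label{thm_ale}
Let $(X,g_X)$ be a complete Ricci-flat 4-manifold with Euclidean volume growth. Then the complement of a compact set is diffeomorphic to $(\R^4\setminus\overline{B_{R_0}})/\Gamma$, where $\Gamma\subset O(4)$ is finite and acts freely on $S^3$. With $g_0$ the flat metric and $r$ the radial coordinate, $|g_X-g_0|+r|\partial g_X|\to0$ as $r\to\infty$.
\end{theorem}

Here \cite{CN} gives $\int_X|Rm|^2<\infty$, and \cite{BKN} gives the coordinates. We call such an $X$ a \emph{bubble} if it is not Euclidean $\R^4$. A bubble is not flat. Topological restrictions of the following kind go back to \cite{An89}.

\begin{lemma}\label{lem_top}
A bubble $X$ has finite fundamental group, and $b_2(\tilde X)>0$.
\end{lemma}

\begin{proof}
The group is finite because $Ric\geq0$ and the volume growth is Euclidean \cite{AnT}. Hence $\tilde X$ is a bubble. It is the interior of a compact simply-connected manifold $Y$ with boundary $S^3/\Gamma$, and $\Gamma\neq1$ by the rigidity case of the Bishop--Gromov inequality.

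We have $H_1(Y,\partial Y;\Z)=0$. By duality, $H_3(Y;\Z)=0$ and $H_2(Y;\Z)$ is torsion-free. If $b_2(Y)=0$, then $Y$ is acyclic and $S^3/\Gamma$ is an integral homology sphere. Since $\Gamma\neq1$, it is the Poincar\'e sphere. That sphere has Rokhlin invariant one, so it bounds no smooth acyclic 4-manifold.
\end{proof}

The next lemma reduces the study of small scales to admissible metrics.

\begin{lemma}\label{lem_bubble}
Let $M_i$ be complete 4-manifolds with $|Ric|\leq3$, $\vol(B_1(x_i))>v$ and $r_i:=r_h(x_i)\leq i^{-2}$. Along a subsequence there are scales $0<s_i\leq r_i$, a bubble $X$, a compact domain $U\subset X$, and admissible metrics $h_i$ on $X$ such that:
\begin{enumerate}
\item the $h_i$ converge uniformly to a metric on $X$;
\item every closed geodesic of $h_i$ lies in the interior of $U$ and has length at least $1/2$;
\item $(U,s_i^2h_i)$ is isometric to a domain in $B_{ir_i}(x_i)$.
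\end{enumerate}
\end{lemma}

\begin{proof}
Start at $y=x_i$. If some $y'$ satisfies $d(y,y')\leq i\,r_h(y)/4$ and $r_h(y')<r_h(y)/2$, replace $y$ by $y'$ and repeat. The total displacement is at most $ir_i/2$, so the process stops at a point $y_i$. Put $s_i=r_h(y_i)$. Then $r_h\geq s_i/2$ on $B_{is_i/4}(y_i)$.

Rescale the metrics by $s_i^{-2}$. By Theorem~\ref{thm_and}, a subsequence based at $y_i$ converges to a complete Ricci-flat manifold $X$ other than $\R^4$. Volume comparison gives $\vol(B_t(y_i))\geq v't^4$ for $t\leq1$, with $v'=v'(v)>0$. So $X$ is a bubble.

Fix a large $R$ and let $U=X\setminus\{r>R\}$. On $X\setminus\{r>3R\}$, suitable smooth embeddings pull the rescaled metrics back to metrics $h_i'$ converging to $g_X$ in $C^1$. Choose a cutoff $\eta$ with $\eta=1$ on $U$, $\eta=0$ on $\{r\geq2R\}$ and $|d\eta|\leq2/R$. Put $h_i=\eta h_i'+(1-\eta)g_0$. Then (1) and (3) hold for large $i$.

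If first $R$ and then $i$ is large, $|h_i-g_0|+r|\partial h_i|$ is as small as we wish on $\{r\geq R/2\}$. So $r^2$ is strictly convex there, and no closed geodesic of $h_i$ enters $\{r>R/2\}$. The length bound in (2) follows from Lemma~\ref{lem_lower}.
\end{proof}

\section{Local cohomology and iteration of loops}\label{sec3}

In this section $X$ is a simply-connected $n$-manifold with an admissible metric $g$. Let $S^1=\R/\Z$ and let $\Lm$ be the Hilbert manifold of $H^1$ loops $S^1\to X$. We identify $X$ with the constant loops. The group $O(2)$ acts on $\Lm$ by rotations and by the reversal $(\rho\ga)(t)=\ga(-t)$. Write $\ga^m(t)=\ga(mt)$, and let $C_m\subset S^1$ be the subgroup of order $m$. Put
$$E_g(\ga)=\int_0^1|\dot\ga|_g^2\,dt,\qquad \Lm^a_g=\{E_g<a^2\}.$$
These two definitions also make sense for a continuous metric.

The energy satisfies the Palais--Smale condition at positive levels. For loops staying in a compact set this is standard. Loops of bounded energy which go to infinity eventually lie in Euclidean balls. There the variation $\xi=\ga-\ga(0)$ has $dE_g(\xi)=2E_g$ and $\|\xi\|^2_{H^1}\leq2E_g$, so $\|dE_g\|^2\geq 2E_g$. Hence the usual deformation lemmas apply (see \cite{GM,BL}).
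\begin{itemize}
\item[(M1)] If $0<a<b$ and no closed geodesic has length in $[a,b]$, then $\Lm_g^a\subset\Lm_g^b$ is a homotopy equivalence. If none has length at most $b$, so is $X\subset\Lm_g^b$.
\item[(M2)] Suppose that $t\in(a,b)$ is the only such length in $[a,b]$, and that the closed geodesics of length $t$ form a finite union $K$ of $S^1$-orbits. Then $\Lm_g^a\subset\Lm_g^t$ and $\Lm_g^t\cup K\subset\Lm_g^b$ are homotopy equivalences.
\end{itemize}
In (M2), excision splits the cohomology of $(\Lm_g^b,\Lm_g^a)$ over a field $\F$ into the \emph{local cohomology} groups
$$C^*(\ga)=H^*(\Lm_g^t\cup S^1\ga,\Lm_g^t;\F),$$
one for each orbit in $K$. The $S^1$-equivariant (Borel) cohomology splits in the same way. No orbit in $K$ is preserved by $\rho$, because $\ga(s-t)\equiv\ga(t)$ would give $\dot\ga(s/2)=0$. So $\rho$ exchanges the summands in pairs.

We need the following form of the results of Bott, Gromoll and Meyer.

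\begin{lemma}\label{lem_gm}
Let $c$ be a prime closed geodesic with mean index $\mu=\lim\ind(c^m)/m$. Suppose that the critical orbits of $c^m$ are isolated for $1\leq m\leq L$. Then, over any fixed field and for $m$ in this range:
\begin{enumerate}
\item $C^j(c^m)=0$ unless $|j-m\mu|\leq3n$;
\item $\dim C^*(c^m)$ is finite and takes at most $4^n$ different values as $m$ varies.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighborhood of the orbit of $c^m$ is the mapping torus of the rotation $\tau$ by $1/m$, acting on a slice. If $V_m^*$ is the local cohomology of the energy on the slice, there is an exact sequence
$$\cdots\to C^j(c^m)\to V_m^j\xrightarrow{\ \tau-1\ }V_m^j\to C^{j+1}(c^m)\to\cdots.$$
By the shifting theorem \cite{GM} (see also \cite[Section~3]{BL}), we have $V_m^j\cong W_m^{j-\ind(c^m)}\otimes o_m$, compatibly with $\tau$. Here $o_m$ is the orientation line of the negative space of the Hessian, on which $\tau$ acts by a sign. The finite-dimensional space $W_m^*$ is the local cohomology on a characteristic submanifold. The dimension of that submanifold is the nullity of $c^m$, which is at most $2n-2$. Bott's formula gives $|\ind(c^m)-m\mu|\leq n-1$ \cite{Bo,Ra}. This proves (1).

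Consider the orders of those eigenvalues of the linearized Poincar\'e map of $c$ which are roots of unity. There are at most $2n-2$ orders. Let $m_0$ be the least common multiple of the orders dividing $m$, or $1$ if there are none. Then $m_0$ takes at most $2^{2n-2}$ values, it divides $m$, and $c^{m_0}$ and $c^m$ have equal nullity. By \cite{GM}, iteration carries a characteristic submanifold of $c^{m_0}$ onto one of $c^m$. It turns rotation by $1/m_0$ into rotation by $1/m$. Therefore $\dim C^*(c^m)$ is one of the two numbers $2\dim\ker(\tau\pm1\,|\,W_{m_0}^*)$. This proves (2).
\end{proof}

Next we recall the rational cohomology of $\Lm$. The last assertion below is from \cite[Section~2]{Ra}, and the others are from \cite{VS}.

\begin{theorem}[\cite{VS,Ra}]\label{thm_rat}
If the ring $H^*(X;\Q)$ needs at least two generators, the rational Betti numbers of $\Lm$ are unbounded.

Suppose instead that $H^*(X;\Q)=\Q[x]/(x^{h+1})$ with $h\geq1$ and $\deg x=d$. Put $N=(h+1)d-2$ if $d$ is even. Put $N=d-1$ if $d$ is odd, in which case $h=1$. Then the rational Poincar\'e series of $\Lm$ is
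\begin{equation}\label{eq_series}
1+\frac{1+t}{1-t^N}\sum_{k=1}^h t^{kd-1}.
\end{equation}
If $X$ is also closed, then $H^j_{S^1}(\Lm,X;\Q)=0$ for $j\equiv d\pmod2$.
\end{theorem}

For the rest of this section assume that $H^*(X;\Q)=\Q[x]/(x^{h+1})$ with $h\geq1$, and fix an odd prime $p$. We define groups $\HH^*(A)$ for $O(2)$-invariant sets $X\subset A\subset\Lm$ in two cases.

\emph{Case I: $d=2$.} Choose a surjection $\phi:\pi_2(X)\to\Z/2$. Let $\hat\Lm$ consist of pairs $(\ga,w)$, where $w$ is a disc bounded by $\ga$, and two discs are identified if $\phi$ vanishes on the sphere they form. This is a double cover of $\Lm$. The action of $O(2)$ on the disc gives an action on $\hat\Lm$ which commutes with the deck involution $\sigma$. Let $\hat A$ be the preimage of $A$, and let $\HH^*(A)$ be the $(-1)$-eigenspace of $\sigma$ on $H^*(\hat A;\F_p)$.

\emph{Case II: $d\geq4$ and $X$ is closed.} Put $\HH^*(A)=H^*(A,X;\F_p)$.

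The groups of pairs and the Borel groups $\HH^*_{S^1}$ are defined in the same way. The latter are modules over $H^*(BS^1;\F_p)=\F_p[u]$, where $\deg u=2$. The reversal acts on all these groups, and $\rho u=-u\rho$. There is a Gysin sequence
\begin{equation}\label{eq_gysin}
\cdots\to\HH_{S^1}^{j-2}(A)\xrightarrow{\,u\,}\HH_{S^1}^j(A)\to\HH^j(A)\to\HH_{S^1}^{j-1}(A)\xrightarrow{\,u\,}\HH_{S^1}^{j+1}(A)\to\cdots.
\end{equation}

In Case I, if $w$ is a disc bounded by a prime closed geodesic $c$, then $(c^m,w(z^m))$ is fixed by $C_m$. So the double cover is trivial near the orbit of $c^m$. In both cases, therefore, the local groups for $\HH^*$ are isomorphic to $C^*(c^m)$.

The vanishing in the next lemma is a case of the results of \cite{AFO}.

\begin{lemma}\label{lem_I}
In Case I, $\HH^*(\Lm)=0$, and $\HH^*(X)\cong H^*(X;\F_p)$ with $\rho$ acting trivially.
\end{lemma}

\begin{proof}
The fiber $\hat\Omega$ of the evaluation map $\hat\Lm\to X$ is a connected double cover of the based loop space, hence a connected $H$-space. On it, $\sigma$ is homotopic to multiplication by a point, and so to the identity. Thus the $(-1)$-eigenspace of $\sigma$ vanishes on the second page of the Serre spectral sequence, and $\HH^*(\Lm)=0$. For the second assertion, $\hat X$ consists of two copies of $X$, each fixed pointwise by $O(2)$.
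\end{proof}

\begin{lemma}\label{lem_II}
In Case II the following hold for all sufficiently large $p$.
\begin{enumerate}
\item If $j>n$ and $j\equiv d\pmod N$, then $\dim\HH^j(\Lm)=1$ and $\HH^{j+1}(\Lm)=0$.
\item If $j\equiv d+1\pmod2$, then $\HH^j_{S^1}(\Lm)\to\HH^j(\Lm)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $p$ we have $p\nmid h+1$ and $P:=H^*(X;\F_p)=\F_p[x]/(x^{h+1})$. The Eilenberg--Moore spectral sequence for $H^*(\Lm;\F_p)$ starts from the Hochschild homology of $P$. For even $d$ this is the homology of the periodic complex
$$P\xleftarrow{\ 0\ }P\xleftarrow{(h+1)x^h}P\xleftarrow{\ 0\ }P\leftarrow\cdots,$$
whose terms in positions $2k$ and $2k+1$ are shifted in total degree by $kN$ and $kN+d-1$. For odd $d$ it is $P$ tensored with a divided power algebra on a generator of degree $d-1$. In both cases its Poincar\'e series is \eqref{eq_series}. Betti numbers over $\F_p$ are at least the rational ones, so the two agree, and $H^*(\Lm;\Z_{(p)})$ is torsion-free. Since $d\geq4$, assertion (1) can be read off from \eqref{eq_series}.

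The direct summand $H^*(\Lm,X;\Z_{(p)})$ is also torsion-free. Put $B^j=H^j_{S^1}(\Lm,X;\Z_{(p)})$. For $j\equiv d\pmod 2$ this is a torsion group, by Theorem~\ref{thm_rat}. If $B^{j-2}=0$, the Gysin sequence embeds $B^j$ in $H^j(\Lm,X;\Z_{(p)})$. By induction, $B^j=0$ for all $j\equiv d\pmod2$. For $j\equiv d+1\pmod 2$ it follows that $B^j$ maps onto $H^j(\Lm,X;\Z_{(p)})$. The latter maps onto $\HH^j(\Lm)$ because there is no torsion. This proves (2).
\end{proof}

Finally we put the localization theorem in the form that we use. For $A$ as above let $A'=\{\ga:\ga^p\in A\}$. Thus $\Lm'=\Lm$ and $(\Lm^a_g)'=\Lm_g^{a/p}$.

\begin{lemma}\label{lem_loc}
There is a degree-preserving $\F_p[u]$-linear map
$$\Phi_A:\HH^*_{S^1}(A)\to\HH^*(A')\otimes\F_p[u],$$
natural under inclusions. For $A=\Lm_g^a$ it is bijective in all sufficiently large degrees.
\end{lemma}

\begin{proof}
We have $H^*(BC_p;\F_p)=\F_p[u,\theta]/(\theta^2)$ with $\deg\theta=1$. The Borel space for $C_p$ is a circle bundle over the Borel space for $S^1$, and $\theta$ restricts to a generator on each fiber. The Leray--Hirsch theorem identifies $\HH^*_{S^1}(A)$ with $\HH^*_{C_p}(A)/\theta\HH^*_{C_p}(A)$.

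Iteration identifies $A'$ with the fixed set of $C_p$ in $A$. In Case I it lifts to $(\ga,w)\mapsto(\ga^p,w(z^p))$. Since $p$ is odd, this lift commutes with $\sigma$ and identifies the preimage of $A'$ with the fixed set in $\hat A$. So restriction to the fixed set is a map
\begin{equation}\label{eq_res}
\HH^*_{C_p}(A)\to\HH^*(A')\otimes\F_p[u,\theta]/(\theta^2).
\end{equation}
Let $\Phi_A$ be its reduction modulo $\theta$.

An admissible metric has positive injectivity radius. Hence $\Lm_g^a$ deformation retracts onto a finite-dimensional manifold $Z$ of broken geodesics with equally spaced break times. If the number of these times is divisible by $p$, the deformation is $C_p$-equivariant. The action on $Z$ is free off the fixed set, so
$$H^j_{C_p}(Z,Z^{C_p};\F_p)=H^j(Z/C_p,Z^{C_p};\F_p)=0\quad\text{for } j>\dim Z.$$
The same holds for the double cover. Thus \eqref{eq_res}, and with it $\Phi_A$, is bijective in large degrees.
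\end{proof}

\section{The limit filtration and the length of the second closed geodesic}\label{sec4}

For a finite-dimensional $\F_p$-vector space $V$ with an involution $\rho$, let $s(V)\in\Z$ be the dimension of the $(+1)$-eigenspace minus that of the $(-1)$-eigenspace. This number is additive in equivariant exact sequences. We call $V$ \emph{balanced} if $s(V)=0$. A balanced space has even dimension.

\begin{proof}[Proof of Theorem~\ref{thm_core}]
Suppose that $\ell_2(X,g_i)\to\infty$ along a subsequence.

\smallskip
\emph{Step 1: normalization.}
The manifold $\tilde X$ is not contractible. So its loop space has a nontrivial homotopy class relative to the constant loops. A fixed representative has bounded energy for all $g_i$. By (M1), the numbers $\ell_1(X,g_i)$ are bounded above.

There are therefore $L_i\to\infty$ and prime closed geodesics $c_i$ of $g_i$, with lengths bounded above and away from zero, such that every closed geodesic of length at most $L_i$ is an iterate of $c_i$, up to the action of $O(2)$. Lift the first contractible iterate of $c_i$ to a prime closed geodesic $\tilde c_i$ in $\tilde X$. Pass to a subsequence along which its length converges. Rescale the $g_i$, and $g$ accordingly, so that $\tilde c_i$ has length one.

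From now on we write $X$ for $\tilde X$ and use the lifted metrics. For new constants $L_i\to\infty$, the closed geodesics of $g_i$ of length at most $L_i$ have integer lengths. Those of length $m$ are the images of $\tilde c_i^m$ under $O(2)$ and the finite deck group. They form a number of $S^1$-orbits independent of $m$, and these orbits have isomorphic local cohomology.

\smallskip
\emph{Step 2: the limit filtration.}
Let $m\geq0$ be an integer and $m<a<b<m+1$. Consider a map of $(D^k,\partial D^k)$ into $(\Lm_g^b,\Lm_g^a)$. By compactness, there are $m<a'<a<b'<b$ such that, for large $i$, it factors through
$$(\Lm_{g_i}^{b'},\Lm_{g_i}^{a'})\subset(\Lm_g^b,\Lm_g^a).$$
By (M1) it can be deformed into $\Lm_g^a$ relative to the boundary. So $\Lm_g^a\subset\Lm_g^b$ is a weak homotopy equivalence. If also $b<a''<b''<m+1$, then for large $i$
\begin{equation}\label{eq_chain}
\Lm_{g_i}^{a}\subset\Lm_g^{b}\subset\Lm_{g_i}^{a''}\subset\Lm_g^{b''}.
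\end{equation}
The composite of any two consecutive inclusions is a weak equivalence, and hence so is each inclusion. All of them are $O(2)$-equivariant. They therefore induce isomorphisms on all the cohomology groups of Section~\ref{sec3}.

Put $\Lm_m=\Lm_g^{m+1/2}$. These open sets exhaust $\Lm$, and $X\subset\Lm_0$ is a weak equivalence. For fixed $m\geq1$ and all large $i$, the pair $(\Lm_m,\Lm_{m-1})$ has the cohomology of $(\Lm_{g_i}^{m+1/4},\Lm_{g_i}^{m-3/4})$, which is described by (M2).

\begin{claim}\label{cl_rank}
There is $\mu>0$, and for each field $\F$ there is $R<\infty$, such that for all $m\geq1$ the group $H^*(\Lm_m,\Lm_{m-1};\F)$ has dimension at most $R$ and is concentrated in degrees $j$ with $|j-m\mu|\leq3n$.
\end{claim}

\begin{proof}[Proof of the claim]
Any finitely many of these groups can be computed from a single $g_i$. By Lemma~\ref{lem_gm}(2), their dimensions are finite and take at most $4^n$ values. So the entire sequence of dimensions takes at most $4^n$ values, and it is bounded.

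By Theorem~\ref{thm_rat}, $H^j(\Lm,X;\Q)\neq0$ for arbitrarily large $j$. Hence there are arbitrarily large $j$ such that $H^j(\Lm_m,\Lm_{m-1};\Q)\neq0$ for some $m$. Let $\mu_i$ be the mean index of $\tilde c_i$. Lemma~\ref{lem_gm}(1), applied to one such pair $(j,m)$, shows that the $\mu_i$ are bounded. Let $\mu$ be a limit point. The same lemma gives the asserted range of degrees over every field. Finally $\mu\neq0$, since degrees larger than $3n$ occur.
\end{proof}

Homology commutes with increasing open unions. So the exact sequences of triples give
\begin{equation}\label{eq_range}
\begin{aligned}
&H^j(\Lm_m;\F)=0 &&\text{for } j>m\mu+3n,\\
&H^j(\Lm,\Lm_m;\F)=0 &&\text{for } j<(m+1)\mu-3n,\\
&\dim H^j(\Lm,\Lm_m;\F)\leq R(6n/\mu+1) &&\text{for all } j.
\end{aligned}
\end{equation}
In particular the rational Betti numbers of $\Lm$ are bounded. By Theorem~\ref{thm_rat}, $H^*(X;\Q)$ has one generator, of some degree $d$. If $b_2(X)>0$, then $d=2$. If $X$ is closed and $d=3$, then $n=3$. So our hypotheses put us in Case I or Case II.

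Fix an odd prime $p$ such that
\begin{equation}\label{eq_p}
p\mu>6n+N+3,
\end{equation}
and such that Lemma~\ref{lem_II} applies in Case II. Since the local groups are the same, \eqref{eq_range} holds for $\HH^*$ too. Put
$$A_k^j=\HH^j_{S^1}(\Lm_k),\qquad T_k^j=\HH^j_{S^1}(\Lm_k,\Lm_{k-1}).$$
These spaces are finite-dimensional. The spaces $T_k^j$ and $\HH^j(\Lm_k,\Lm_{k-1})$ are balanced, because $\rho$ exchanges their local summands in pairs.

\smallskip
\emph{Step 3: a long range of levels on which $u$ is injective.}
Let $J=\Z$ in Case I, and let $J=\{j:j\equiv d+1\pmod 2\}$ in Case II. By Lemmas~\ref{lem_I} and~\ref{lem_II},
\begin{equation}\label{eq_lift}
\HH^j_{S^1}(\Lm)\to\HH^j(\Lm)\quad\text{is onto for } j\in J.
\end{equation}

\begin{claim}\label{cl_window}
There is $k_0\geq0$ such that, with $k_1=k_0+p-1$, the following hold whenever $j+1\in J$.
\begin{enumerate}
\item The map $u:A_k^j\to A_k^{j+2}$ is injective for $k_0\leq k\leq k_1$.
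\item The map $T_k^j\to A_k^j$ is zero for $k_0<k\leq k_1$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Define
$$q(m)=\sum_{j\in J}\dim\coker\big(\HH^j(\Lm)\to\HH^j(\Lm_m)\big).$$
By \eqref{eq_range}, at most $6n+2$ terms are nonzero. The $j$th term is at most $\dim\HH^{j+1}(\Lm,\Lm_m)$. So $q$ is bounded.

Let $pm\leq k<p(m+1)$. Then $m<(k+\frac14)/p<(k+\frac12)/p<m+1$. Apply Lemma~\ref{lem_loc} to $\Lm_{g_i}^{k+1/4}$ for large $i$, and use \eqref{eq_chain}. We find that
\begin{equation}\label{eq_phi}
\Phi_{\Lm_k}:A_k^*\to\HH^*(\Lm_g^{(k+1/2)/p})\otimes\F_p[u]\cong\HH^*(\Lm_m)\otimes\F_p[u]
\end{equation}
is bijective in large degrees.

Consider the graded $\F_p[u]$-module
$$Q=\bigoplus_{j\in J}\coker\big(\HH^j_{S^1}(\Lm)\to A_k^j\big).$$
The Gysin sequence \eqref{eq_gysin} gives short exact sequences
$$0\to A_k^j/uA_k^{j-2}\to\HH^j(\Lm_k)\to\ker(u\,|\,A_k^{j-1})\to0.$$
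For $j\in J$, the groups $\HH^j(\Lm)$ and $\HH^j_{S^1}(\Lm)$ have the same image in the middle term, by \eqref{eq_lift}. Hence
\begin{equation}\label{eq_count}
q(k)=\dim Q/uQ+\sum_{j\in J}\dim\ker(u\,|\,A_k^{j-1}).
\end{equation}
By naturality for $\Lm_k\subset\Lm$, the map \eqref{eq_phi} induces a map
$$Q\to\bigoplus_{j\in J}\coker\big(\HH^j(\Lm)\to\HH^j(\Lm_m)\big)\otimes\F_p[u],$$
which is onto in large degrees. In two consecutive large degrees the target has total dimension $q(m)$. The module $Q$ is generated by $\dim Q/uQ$ homogeneous elements, so its total dimension in two consecutive degrees is at most that number. Thus $\dim Q/uQ\geq q(m)$.

Now choose $m$ at which $q$ is maximal, and put $k_0=pm$. Then \eqref{eq_count} gives (1).

For $k_0<k\leq k_1$, \eqref{eq_phi} shows that $A_k^*\to A_{k-1}^*$ is bijective in large degrees. So $T_k^*$ vanishes in large degrees, and each of its elements is killed by a power of $u$. Hence (1) implies (2).
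\end{proof}

\emph{Step 4: the contradiction in Case I.}
By Claim~\ref{cl_window}(2), for every $j$ and $k_0<k\leq k_1$ there is a $\rho$-equivariant exact sequence
$$0\to A_k^j\to A_{k-1}^j\to T_k^{j+1}\to0.$$
The last term is balanced, so $s(A_k^j)$ is independent of $k\in[k_0,k_1]$. By Claim~\ref{cl_window}(1) and \eqref{eq_gysin}, $\HH^j(\Lm_k)=A_k^j/uA_k^{j-2}$. Since $\rho u=-u\rho$, the number
$$s(\HH^j(\Lm_k))=s(A_k^j)+s(A_k^{j-2})$$
is also independent of $k\in[k_0,k_1]$.

If $j>k_0\mu+3n$, then $\HH^j(\Lm_{k_0})=0$. Otherwise $j+1<(k_1+1)\mu-3n$ by \eqref{eq_p}, and then $\HH^j(\Lm_{k_1})=\HH^j(\Lm)=0$. So $s(\HH^j(\Lm_{k_0}))=0$ for all $j$.

On the other hand, all the groups $\HH^j(\Lm_k,\Lm_{k-1})$ are balanced. The exact sequences of these pairs and Lemma~\ref{lem_I} give
$$\sum_j(-1)^js(\HH^j(\Lm_{k_0}))=\sum_j(-1)^js(\HH^j(X))=\chi(X)=h+1\neq0.$$
This is a contradiction.

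\smallskip
\emph{Step 5: the contradiction in Case II.}
By \eqref{eq_p} there is an integer $j\equiv d\pmod N$ with
$$k_0\mu+3n<j<(k_1+1)\mu-3n-2.$$
Since $N$ is even, $j\pm1$ and $j+3$ belong to $J$. For $k_0<k\leq k_1$, Claim~\ref{cl_window}(2) gives the exact sequence
$$0\to A_k^j\to A_{k-1}^j\to T_k^{j+1}\to A_k^{j+1}\to A_{k-1}^{j+1}\to T_k^{j+2}\to0.$$
The spaces $T_k^{j+1}$ and $T_k^{j+2}$ have even dimension. So the parity of $\dim A_k^j+\dim A_k^{j+1}$ is independent of $k\in[k_0,k_1]$. The same holds with $j-2$ in place of $j$. By Claim~\ref{cl_window}(1) and \eqref{eq_gysin}, the sequence
$$0\to A_k^{j-2}\to A_k^j\to\HH^j(\Lm_k)\to A_k^{j-1}\to A_k^{j+1}\to\HH^{j+1}(\Lm_k)\to0$$
is exact. Hence the parity of
$$\dim\HH^j(\Lm_k)+\dim\HH^{j+1}(\Lm_k)$$
is independent of $k\in[k_0,k_1]$. By \eqref{eq_range}, this sum is $0$ for $k=k_0$. For $k=k_1$ it equals $\dim\HH^j(\Lm)+\dim\HH^{j+1}(\Lm)$, which is $1$ by Lemma~\ref{lem_II}(1). This contradiction completes the proof.
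\end{proof}

We now return to dimension four.

\begin{proof}[Proof of Theorem~\ref{thm_local}]
If the theorem fails, there is for each $i$ a counterexample $(M_i,x_i)$ to the choice $\delta=i^{-2}$, $C=i$. Apply Lemma~\ref{lem_bubble}. By Lemma~\ref{lem_top}, the metrics $h_i$ satisfy the hypotheses of Theorem~\ref{thm_core}. So there is $L$ such that, for all large $i$ in the subsequence, $h_i$ has two geometrically distinct closed geodesics of length at most $L$. They lie in the interior of $U$. Hence they give two geometrically distinct closed geodesics in $B_{ir_i}(x_i)$ of length at most $Ls_i\leq Lr_i$. For $i>L$ this contradicts the choice of $M_i$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm_sharp} and~\ref{thm_two}]
The lower bound is Lemma~\ref{lem_lower}. By volume comparison, every unit ball in $M\in\Mm(4,v,D)$ has volume greater than some $v'=v'(v,D)>0$. Put $\delta=\delta(v')/2$. If $r_h(M)\leq\delta$, apply Theorem~\ref{thm_local} at a point with $r_h(x)\leq2r_h(M)$. This gives $\ell_2(M)\leq2C(v')r_h(M)$.

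It remains to show that $\ell_2$ is bounded on the manifolds with $r_h(M)\geq\delta$. Otherwise take a sequence of them with $\ell_2\to\infty$. The diameters are bounded. So by Theorem~\ref{thm_and}, a subsequence is isometric to a uniformly convergent sequence of smooth metrics on one closed 4-manifold. That manifold has finite fundamental group, and $\ell_1\geq\delta$ along the sequence. This contradicts Theorem~\ref{thm_core} and proves Theorem~\ref{thm_sharp}.

Since $r_h(M)\leq2D$, Theorem~\ref{thm_two} holds with $F(v,D)=2D\,C(v,D)+1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor_e} and~\ref{cor_n}]
The first assertion of Corollary~\ref{cor_e} follows from Theorems~\ref{thm_sharp} and~\ref{thm_and}. For Einstein metrics, interior estimates in harmonic coordinates give $|Rm|\leq C(D)r_h(M)^{-2}$, and the second assertion follows.

The class in Corollary~\ref{cor_n} is precompact in the $C^\alpha$ topology \cite{AC}, and $\ell_1\geq2\iota$ on it. So Theorem~\ref{thm_core} excludes a sequence with $\ell_2\to\infty$.
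\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_ex}]
We use the following theorem of M.~Morse \cite[Chapter~IX]{Mo}. Given $L$, consider an ellipsoid in $\R^{n+1}$ whose semi-axes are distinct and sufficiently close to a given radius. Then its only closed geodesics of length at most $L$ are iterates of the $n(n+1)/2$ principal ellipses. Taking $n=4$ and radius $2$ proves the assertion about $\ell_{11}$.

For $\ell_4$ we use the Kummer construction. Let $\sigma_1^2+\sigma_2^2+\sigma_3^2$ be the round metric of curvature one on $S^3/\{\pm1\}$, with $\sigma_3$ dual to the Hopf field. Let $\eta(r)$ be a cutoff equal to $1$ for $r\leq1$ and to $0$ for $r\geq2$. For small $a>0$ consider
$$g_a=f^{-1}dr^2+r^2(\sigma_1^2+\sigma_2^2+f\sigma_3^2),\qquad f=1-\eta(r)\frac{a^4}{r^4},\qquad r>a.$$
For $r\leq1$ this is the Ricci-flat Eguchi--Hanson metric. It extends smoothly to $T^*S^2$, and the zero section $\Sigma=\{r=a\}$ is a round sphere of radius $a/2$. For $r\geq2$ the metric is flat, and $|Ric|=O(a^4)$ everywhere.

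Resolve fifteen of the singular points of $(\R^4/10\Z^4)/\{\pm1\}$ using $g_{a_0}$, with $a_0$ small and fixed. At the last point use $g_a+\eta(r)\pi^*\beta$. Here $\pi:T^*S^2\to\Sigma$ is the projection, and $\beta$ is the difference between a nearby ellipsoid metric on $\Sigma$ and the round one. We take $\beta$ sufficiently small after choosing $a$. The resulting simply-connected manifolds $M$ lie in a fixed class $\Mm(4,v,D)$.

Let $K\geq4$. Outside the last copy of $\{r<1/4\}$ the metrics converge smoothly as $a\to0$. So for small $a$, every closed geodesic of length at most $Ka$ lies in the last copy of $\{r<1\}$. There both $r^2$ and $r^2f$ have positive derivative, and $\pi^*\beta$ does not depend on $r$. The level sets of $r$ with $r>a$ are thus strictly convex, and such a geodesic lies in $\Sigma$.

The surface $\Sigma$ is totally geodesic, being the fixed set of the rotations of the fibers. By Morse's theorem we can arrange that it has exactly three geometrically distinct closed geodesics of length at most $Ka$, each shorter than $4a$. Then
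$$\ell_4(M)\geq Ka\geq\tfrac K4\,\ell_1(M)\geq\tfrac K4\,r_h(M).$$
Since $K$ is arbitrary, $\ell_4/r_h$ is unbounded.
\end{proof}

\begin{remark}\label{rm_three}
Our argument does not bound $\ell_3$. If $g_i$ has two prime closed geodesics whose lengths become commensurable in the limit, the local cohomology groups of their iterates may partly cancel inside one step of the limit filtration. We then know neither that the ranks of the steps are bounded nor that the steps are balanced.
\end{remark}

\end{document}
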